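\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{An endpoint variation bound for the centered multilinear maximal function
\footnote{{\it Keywords\,}: Function of bounded variation, multilinear maximal function, endpoint Sobolev regularity}}
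\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the centered multilinear Hardy--Littlewood maximal operator on the real line takes functions of bounded variation to a function of bounded variation, with a bound of Leibniz type. The same is true when the product of averages is replaced by any polynomial or real-analytic function of the averages, but it can fail for a $C^\infty$ function.
\end{abstract}

\section{Introduction}

Kinnunen \cite{Kin} proved that the Hardy--Littlewood maximal operator is bounded on $W^{1,p}(\R^n)$ for $p>1$, and Haj\l asz--Onninen \cite{HO} asked whether the bound for the gradient survives at $p=1$. We consider this question on the real line for the multilinear maximal operator. Let $m\in\N$. For $f_1,\ldots,f_m\in L^1_{\mathrm{loc}}(\R)$, define
\[
\mathcal M(f_1,\ldots,f_m)(x):=\sup_{r>0}\prod_{j=1}^m\frac1{2r}\int_{x-r}^{x+r}|f_j(y)|\,dy .
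\]
This is the centered version of the operator introduced by Lerner--Ombrosi--P\'erez--Torres--Trujillo-Gonz\'alez \cite{LOPTT} in multilinear Calder\'on--Zygmund theory.

For $m=1$, the endpoint bound on the line is due to Tanaka \cite{Tan} and Aldaz--P\'erez L\'azaro \cite{AP} in the uncentered case. The centered case is harder, because the maximal function can have strict local maxima at which it is detached from the function. It was settled by Kurka \cite{Kur}; see \cite{BW,CW} for sharp bounds for characteristic functions, and \cite{OAI,Lon} for the recent results in higher dimensions. For $m\ge2$, Liu--Wu proved Sobolev bounds away from the endpoint \cite{LW1} and studied endpoint estimates for the uncentered operator \cite{LW2}. To our knowledge, the centered endpoint problem has remained open for every $m\ge2$. Our main result solves it.

\begin{theorem}\label{thm:main}
Let $f_1,\ldots,f_m\colon\R\to\R$ have bounded variation. Then
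\[
\Var\mathcal M(f_1,\ldots,f_m)\le C_m\sum_{j=1}^m\Var f_j\prod_{k\ne j}\Vert f_k\Vert_\infty ,
\]
where $C_m$ depends only on $m$. If $m\ge2$, then $\mathcal M$ is bounded from $W^{1,1}(\R)\times\cdots\times W^{1,1}(\R)$ to $W^{1,1}(\R)$.
\end{theorem}

We deduce this from a more general statement. For $f\colon\R\to\R^m$ and $\Psi\colon\R^m\to\R$, let
\[
M_\Psi f(x):=\sup_{r>0}\Psi\left(\frac1{2r}\int_{x-r}^{x+r}f(y)\,dy\right).
\]

\begin{theorem}\label{thm:poly}
For every real polynomial $\Psi$ on $\R^m$ there is a constant $C_\Psi$ such that
\[
\Var M_\Psi f\le C_\Psi\Var f
\]
for all $f\colon\R\to[-1,1]^m$ of bounded variation.
\end{theorem}

The difficulty is that $\Psi$ need not be convex. For instance, let $f_1=\mathbf 1_{(-\infty,0)}$ and $f_2=f_3=\mathbf 1_{(0,\infty)}$. The product $f_1f_2f_3$ vanishes, but $\mathcal M(f_1,f_2,f_3)(x)=4/27$ for $x>0$, with optimal radius $3x$. Thus a jump that is invisible in $\Psi\circ f$ can determine the optimal radius at infinitely many scales, and the errors made by linearizing $\Psi$ cannot simply be summed.

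We first write $M_\Psi f$ as the maximum of two penalized maximal functions. For each of these, a one-sided bound on the derivative follows by counting the level crossings of $\Psi\circ f$, except where the linearization error dominates. There we use dilations, together with an elementary property of polynomials. In Example \ref{ex:smooth} we show that some such property is needed, since Theorem \ref{thm:poly} fails for a certain $\Psi\in C^\infty(\R^2)$. In Remark \ref{rmk:analytic} we extend the theorem to real-analytic $\Psi$. We do not obtain optimal constants, and we do not treat higher dimensions.

Differentiation at an optimal radius is a standard tool, see Luiro \cite{Lui}. The idea of paying for the oscillation of a centered maximal function with the behavior of the function on both sides of a point goes back to \cite{Kur}, see also \cite{BW}. We do not use Kurka's theorem itself.

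\section{Preliminaries}

We denote the Lebesgue measure of $E\subset\R$ by $|E|$. The variation of $f\colon\R\to\R^m$ is
\[
\Var f:=\sup\left\{\sum_{i=1}^n|f(x_i)-f(x_{i-1})|\colon n\in\N,\ x_0<\ldots<x_n\right\},
\]
and $\Vert f\Vert_\infty:=\sup|f|$. The variation is lower semicontinuous under pointwise convergence, and $\Var\max\{u,v\}\le\Var u+\Var v$. If $U\colon\R\to\R$ is bounded and Lipschitz, then
\begin{equation}\label{eq:negative part}
\Var U\le2\int_\R(U')_-\,dx+\osc U,\qquad \osc U:=\sup U-\inf U.
\end{equation}
A \emph{scale} is a number $R=2^j$ with $j\in\Z$, and sums over $R$ are taken over scales.

Let $h\colon\R\to\R$ be continuous with $\Var h<\infty$, and let $Z_s:=\{h=s\}$. By Banach's indicatrix theorem,
\[
\int_\R\#Z_s\,ds=\Var h.
\]
We ignore the null set of levels $s$ for which $Z_s$ is infinite. An \emph{$s$-gap} is an open interval between two consecutive points of $Z_s$. If $\mathcal G_s$ denotes the set of $s$-gaps, then
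\begin{equation}\label{eq:gaps}
\int_\R\#\mathcal G_s\,ds\le\Var h.
\end{equation}
With the convention $\diam\emptyset=0$, define
\[
\kappa(x):=\int_\R\sum_{G\in\mathcal G_s}\frac{\mathbf 1_G(x)}{|G|}\,ds,
\qquad
\rho(x,R):=\frac1R\int_\R\diam\big(Z_s\cap[x-20R,x+20R]\big)\,ds,
\]
and
\[
F_0(x):=\kappa(x)+\sum_R\frac{\rho(x,R)}R.
\]

\section{Proof of Theorem \ref{thm:main}}

We begin with two summation lemmas.

\begin{lemma}\label{lem:gaps}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item[(i)] We have $\int_\R F_0\,dx\le C\Var h$.
\item[(ii)] Let $(z_i,R_i)$ be a countable family of points and scales, with repetitions allowed. Suppose that for each scale $R$ and each interval of length $R$, there are at most $n$ indices $i$ with $R_i=R$ and with $z_i$ in the interval. Then $\sum_i\rho(z_i,R_i)\le Cn\Var h$.
\end{enumerate}
\end{lemma}
\begin{proof}
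By \eqref{eq:gaps} we have $\int\kappa\,dx\le\Var h$. The diameter in the definition of $\rho(x,R)$ is the sum of the lengths of the $s$-gaps contained in $[x-20R,x+20R]$. A given gap $G$ occurs only if $R\ge|G|/40$, and then only for $x$ in an interval of length at most $40R$. Since $\sum_{R\ge|G|/40}|G|/R\le80$, both claims follow from \eqref{eq:gaps}.
\end{proof}

\begin{lemma}\label{lem:polynomial}
Let $p$ be a polynomial of degree at most $n$, and let $\eps\ge0$. For $i\in\N$, let
\[
\alpha_i:=\sup\big\{|tp(t)|\colon t\in\R,\ 2^{-i-1}<|t|\le2^{-i},\ |tp(t)|\le\eps\big\},
\]
where $\sup\emptyset=0$. Then $\sum_i\alpha_i\le C_n\eps$.
\end{lemma}
\begin{proof}
Write $p(t)=c\prod_\nu(t-t_\nu)$ with $t_\nu\in\mathbb C$. There are at most $4n$ indices $i$ for which some $|t_\nu|$ lies in $[2^{-i-2},2^{-i+1}]$, and they contribute at most $4n\eps$. For any other $i$, and for $2^{-i-1}<|t|\le2^{-i}$, the number $|tp(t)|$ is comparable to
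\[
q_i:=|c|\,2^{-i}\prod_\nu\max\{2^{-i},|t_\nu|\},
\]
with constants depending only on $n$. So for these indices $\alpha_i\le C_nq_i$, and $\alpha_i=0$ unless $q_i\le C_n\eps$. Since $q_{i+1}\le q_i/2$, the claim follows.
\end{proof}

Until the end of the proof of Proposition \ref{prop:small}, we fix a polynomial $\Psi$ and a function $f\colon\R\to[-1,1]^m$ that is $C^1$, Lipschitz, and of bounded variation. The constants $C$, and those implicit in $O(\cdot)$, depend only on $\Psi$ and $m$. Let
\[
h:=\Psi\circ f,\qquad d\mu:=|f'|\,dy,\qquad v(y):=\mu((-\infty,y]),\qquad V:=\mu(\R)=\Var f.
\]
Then $|h'|\le C|f'|$. The gaps and the functions $\kappa,\rho,F_0$ will always be those of this $h$. Let
\[
A(x,r):=\frac1{2r}\int_{x-r}^{x+r}f(y)\,dy,\qquad B(x,r):=\Psi(A(x,r)).
\]
When a pair $(x,r)$ with $0<r<\infty$ is understood, we omit the arguments and write
\[
a:=x-r,\qquad b:=x+r,\qquad I:=[a,b],\qquad \eta:=|f(a)-A|,
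\]
and
\begin{equation}\label{eq:D}
D:=-r\partial_xB=\tfrac12\nabla\Psi(A)\cdot(f(a)-f(b)).
\end{equation}
The \emph{scale of the pair} is the scale $R$ with $R\le r<2R$. Since $r\partial_rA=\frac12(f(a)+f(b))-A$, we have
\begin{equation}\label{eq:inner}
D=-r\partial_rB+\nabla\Psi(A)\cdot(f(a)-A).
\end{equation}
Given also a point $z\in\R$, we let $t:=(x-z)/r$ and $\lambda:=(1+t)/2=(b-z)/(2r)$. Integration by parts gives
\begin{equation}\label{eq:e}
e:=(1-\lambda)f(a)+\lambda f(b)-A=\frac1{2r}\int_I(y-z)f'(y)\,dy.
\end{equation}
Moreover $e=(x-z)\partial_xA+r\partial_rA$, which is the derivative of $A$ under dilations about $z$. Hence
\begin{equation}\label{eq:dilation}
tD=r\partial_rB-\nabla\Psi(A)\cdot e.
\end{equation}

Next we define the penalized maximal function. For $\ell\ge0$, let
\[
H_-(x,\ell):=\max_{[x-\ell,x]}h,\qquad H_+(x,\ell):=\max_{[x,x+\ell]}h,\qquad
N(x,\ell):=\min\{H_-(x,\ell),H_+(x,2\ell)\},
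\]
and let
\[
P(x,r):=\frac1r\int_{2r}^{3r}\big(H_-(x,\ell)-N(x,\ell)\big)\,d\ell\ge0.
\]
For fixed $x$, both $B$ and $P$ extend continuously to $r\in[0,\infty]$. We have $B(x,0)=h(x)$ and $P(x,0)=0$, while $B(x,\infty)$ does not depend on $x$. Define
\[
U(x):=\max_{0\le r\le\infty}\big(B(x,r)-P(x,r)\big).
\]
This function is Lipschitz, because $B(\cdot,r)$ and $P(\cdot,r)$ are Lipschitz uniformly in $r$.

We call $(x,r)$ an \emph{optimal pair} if $0<r<\infty$ and the maximum defining $U(x)$ is attained at $r$. For such a pair, let
\begin{gather*}
\Delta H:=H_-(x,3r)-H_-(x,2r),\qquad \Delta N:=N(x,3r)-N(x,2r),\\
T:=N(x,3r)-h(x).
\end{gather*}
Note that $0\le\Delta N\le T$. We call an optimal pair \emph{exceptional} if $D>8T$.

\begin{lemma}\label{lem:optimal}
Every optimal pair satisfies
\begin{equation}\label{eq:radial}
-3\Delta N\le r\partial_rB\le3\Delta H.
\end{equation}
If it is not exceptional, then $D/r\le72\kappa(x)$. If it is exceptional, then
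\begin{equation}\label{eq:exceptional}
0<D\le C\eta^2,\qquad |h(a)-B|\le C\eta^2,\qquad 0\le H_-(x,2r)-h(a)\le C\eta^2.
\end{equation}
\end{lemma}
\begin{proof}
If $g$ is continuous and nondecreasing and $\overline g(r):=r^{-1}\int_{2r}^{3r}g\,d\ell$, then
\[
0\le r\overline g\,'(r)=3g(3r)-2g(2r)-\overline g(r)\le3\big(g(3r)-g(2r)\big).
\]
We apply this to $H_-(x,\cdot)$ and $N(x,\cdot)$. Since $\partial_rB=\partial_rP$ at an optimal pair, we get \eqref{eq:radial}.

If $h(x)<s<N(x,3r)$, then $x$ belongs to an $s$-gap contained in $[x-3r,x+6r]$. Thus $T\le9r\kappa(x)$, which proves the second claim.

Comparison with the radius $0$ gives $B-P\ge h(x)$. Also $P\ge H_-(x,2r)-N(x,3r)$. Therefore
\begin{equation}\label{eq:left max}
h(a)\le H_-(x,2r)\le B+T.
\end{equation}
By \eqref{eq:inner}, \eqref{eq:radial}, and Taylor's formula,
\begin{equation}\label{eq:Taylor}
D\le3T+h(a)-B+C\eta^2\le4T+C\eta^2.
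\end{equation}
If $D>8T$, it follows that $D+T\le C\eta^2$, and the first inequality in \eqref{eq:Taylor} gives $B-h(a)\le C\eta^2$. Together with \eqref{eq:left max}, this proves \eqref{eq:exceptional}.
\end{proof}

If $\Psi$ is affine, there is no error term in \eqref{eq:Taylor} and there are no exceptional pairs. In general, estimating them is the main task. Define the \emph{cost} of a set of optimal pairs to be the infimum of $\int_\R F\,dx$ over all measurable $F\colon\R\to[0,\infty]$ such that $D/r\le F(x)$ for every pair $(x,r)$ in the set. The cost is countably subadditive. If all pairs in the set have scale $R$ and satisfy $D\le\eps$, and the points $x$ lie in an interval of length $4R$, then the cost is at most $4\eps$. We refer to this as the \emph{trivial bound}.

The identity \eqref{eq:dilation} degenerates when $t$ is small. The next lemma compensates for this, and it is the only place where we need $\Psi$ to be a polynomial.

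\begin{lemma}\label{lem:central}
Let $z\in\R$, $\eps\ge0$, and $w_-,w_+\in[-1,1]^m$, and let
\begin{equation}\label{eq:p}
p(t):=\tfrac12\nabla\Psi\left(\tfrac{1-t}2w_-+\tfrac{1+t}2w_+\right)\cdot(w_--w_+).
\end{equation}
Consider a set of optimal pairs of one scale $R$, each of which satisfies
\[
|t|\le1/2,\qquad|tD|\le\eps,\qquad|D-p(t)|\le\eps.
\]
Then its cost is at most $C\eps$.
\end{lemma}
\begin{proof}
Each pair satisfies $|tp(t)|\le2\eps$. Define $\alpha_i$ as in Lemma \ref{lem:polynomial}, with $2\eps$ in place of $\eps$. If $2^{-i-1}<|t|\le2^{-i}$, then $|x-z|\le2^{1-i}R$ and $D\le\eps+2^{i+1}\alpha_i$. So these pairs have cost at most $2^{2-i}\eps+8\alpha_i$. The pairs with $t=0$ have cost zero. Now sum over $i$ and use Lemma \ref{lem:polynomial}.
\end{proof}

\begin{proposition}\label{prop:large}
The exceptional pairs with $\mu(I)\ge1$ have cost at most $CV$.
\end{proposition}
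\begin{proof}
For each integer $i$ with $0<i/2<V$, choose a point at which $v=i/2$, and let $Y$ be the set of these points. Then $\#Y\le2V$, and every interval of $\mu$-measure greater than $1/2$ meets $Y$.

We group the pairs according to their scale $R$ and the dyadic interval $Q$ of length $R$ that contains $x$. Consider a nonempty group. Let $W$ be the closed interval of length $40R$ concentric with $Q$, and let $\Gamma$ be the convex hull of $Y\cap W$. Then $\Gamma$ meets every interval $I$ of the group, and $\mu(W\setminus\Gamma)\le1$. Let
\[
\eps_Q:=\frac1R\left(|\Gamma|+\int_W\dist(y,\Gamma)\,d\mu(y)\right).
\]
We have
\begin{equation}\label{eq:large sum}
\sum_Q\eps_Q\le CV.
\end{equation}
Indeed, $|\Gamma|$ is a sum of distances between consecutive points of $Y$, so the first terms sum to at most $C\#Y$, as in Lemma \ref{lem:gaps}. For a fixed $y\in W\setminus\Gamma$, the number $\dist(y,\Gamma)$ is the distance from $y$ to the nearest point of $Y$ either on its left or on its right. So it takes at most two values as $Q$ varies, and it is at most $40R$. Since $y$ lies in a bounded number of the intervals $W$ of each scale, the second terms sum to at most $C\mu(\R)$.

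It remains to show that the group has cost at most $C\eps_Q$. If $|\Gamma|\ge R/4$, this follows from the trivial bound, because $D\le C$. Suppose that $|\Gamma|<R/4$, and fix $z\in\Gamma$. Then $|x-z|\le5r/4$ for all pairs in the group, and
\begin{equation}\label{eq:large shell}
\mu(\{y\in W\colon|y-z|\ge R/2\})\le4\eps_Q.
\end{equation}
The set in \eqref{eq:large shell} contains $[x-3r,x-2r]$ and $[x+4r,x+6r]$, so $\Delta H+\Delta N\le C\eps_Q$. In \eqref{eq:e}, we integrate by parts on $I\cap\Gamma$, using the boundedness of $f$. On $I\setminus\Gamma$ we use $|y-z|\le\dist(y,\Gamma)+|\Gamma|$. This gives $|e|\le C\eps_Q$. By \eqref{eq:dilation} and \eqref{eq:radial}, we conclude that $|t|D\le C\eps_Q$.

The pairs with $|t|>1/2$ are now handled by the trivial bound. If $|t|\le1/2$, then $a\le z-R/2$ and $b\ge z+R/2$. Let $w_\pm:=f(z\pm R/2)$. By \eqref{eq:large shell} and \eqref{eq:e},
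\[
|f(a)-w_-|+|f(b)-w_+|+|A-(1-\lambda)w_--\lambda w_+|\le C\eps_Q.
\]
Thus $|D-p(t)|\le C\eps_Q$ by \eqref{eq:D}, and Lemma \ref{lem:central} applies.
\end{proof}

Repeating this argument for each dyadic size of $\mu(I)$ would cost $CV$ each time. To get a convergent sum we have to use \eqref{eq:exceptional}. This is the main step of the proof.

\begin{proposition}\label{prop:small}
The exceptional pairs with $\mu(I)<1$ have cost at most $CV$.
\end{proposition}
\begin{proof}
\textbf{Step 1: Cells.}
Let $\tau\in\{1/2,1/4,\ldots\}$. For each integer $i$ with $0<i\tau/3<V$, choose a point at which $v=i\tau/3$. We call the closed intervals between consecutive chosen points \emph{$\tau$-cells}. Each has $\mu$-measure $\tau/3$, so there are at most $3V/\tau$ of them. Summing over all $\tau$ and all $\tau$-cells $K$, we get
\begin{equation}\label{eq:cell sum}
\sum_K\tau^{3/2}\le CV.
\end{equation}

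An exceptional pair has $\mu(I)\ge\eta>0$. If $\tau\le\mu(I)<2\tau$, then $(a,b)$ contains a $\tau$-cell, and we assign the pair to one such cell.

In Steps 2--4 we fix a $\tau$-cell $K$ and consider the pairs assigned to it. Let $z$ be the left endpoint of $K$, and let
\[
J:=\{y\in\R\colon|v(y)-v(z)|\le2\tau\}.
\]
Then $J$ is an interval with $\mu(J)\le4\tau$. A pair of scale $R$ satisfies $|t|<1$, $|x-z|\le2R$, and $K\subset I\subset J\cap[z-4R,z+4R]$. Define
\[
\sigma(R):=\frac1R\int_{J\cap[z-4R,z+4R]}|y-z|\,d\mu(y).
\]
Then
\begin{equation}\label{eq:sigma}
|e|\le\sigma(R)\qquad\textrm{and}\qquad\sum_R\sigma(R)\le8\mu(J)\le32\tau.
\end{equation}

\medskip
\textbf{Step 2: Pairs for which $h(a)$ and $h(b)$ are far apart.}
Write $\sigma=\sigma(R)$. By \eqref{eq:e} we have $\eta\le2\lambda\tau+\sigma$, so
\begin{equation}\label{eq:eta}
\eta^2\le C(\lambda\tau^2+\tau\sigma).
\end{equation}
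By \eqref{eq:e} and Taylor's formula, we also have
\[
B=\Psi\big((1-\lambda)f(a)+\lambda f(b)\big)+O(\sigma)
=h(a)+\lambda\big(h(b)-h(a)\big)+O(\lambda\tau^2+\sigma).
\]
Since $|B-h(a)|\le C\eta^2$, there is a constant $C_1>0$ such that
\[
\lambda|h(b)-h(a)|\le C_1(\lambda\tau^2+\sigma).
\]
Suppose that $|h(b)-h(a)|>2C_1\tau^{3/2}$. Then $\lambda\tau^{3/2}\le\sigma$, and so $D\le C\tau^{1/2}\sigma$ by \eqref{eq:exceptional} and \eqref{eq:eta}. By the trivial bound and \eqref{eq:sigma}, these pairs have total cost at most $C\tau^{3/2}$.

Let $\mathcal F$ be the set of the remaining pairs assigned to $K$. We can assume that it is nonempty. By \eqref{eq:exceptional}, its members satisfy
\begin{equation}\label{eq:close levels}
D\le C\tau^2,\qquad|h(b)-h(a)|+|H_-(x,2r)-h(a)|\le C\tau^{3/2}.
\end{equation}

\medskip
\textbf{Step 3: The relevant levels.}
Let $S$ be the convex hull of all the numbers $h(a)$, $h(b)$, and $H_-(x,2r)$ arising from pairs in $\mathcal F$. Let $\gamma(K)$ be the measure of the set of levels $s$ for which some $s$-gap $G$ satisfies $K\subset G\subset J$. We claim that
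\begin{equation}\label{eq:S}
|S\setminus h(K)|\le C\tau^{3/2}+\gamma(K).
\end{equation}
To see this, let $S_-$ be the convex hull of the numbers $h(a)$, and $S_+$ that of the numbers $h(b)$. By \eqref{eq:close levels}, we have $|S\setminus S_\pm|\le C\tau^{3/2}$. By the intermediate value theorem, every $s\in S_-\cap S_+$ is attained by $h$ in $J$ both to the left and to the right of $K$. If in addition $s\notin h(K)$, then $K\subset G\subset J$ for some $s$-gap $G$. This proves \eqref{eq:S}.

Let $\delta(s):=\dist(z,Z_s)$ and
\[
\omega(R):=\frac1R\int_{\{s\in S\colon\delta(s)\le20R\}}\delta(s)\,ds.
\]
We have $|h(K)|\le C\tau$, and $\delta(s)\le|K|$ for $s\in h(K)$. For the other levels we use $\sum_{R\ge\delta(s)/20}\delta(s)/R\le40$ and \eqref{eq:S}. We obtain
\begin{equation}\label{eq:omega}
\sum_{R\ge\tau^{-1/2}|K|}\omega(R)\le C\tau^{3/2}+C\gamma(K).
\end{equation}

\medskip
\textbf{Step 4: Estimates at one scale.}
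Among the scales $R$ of pairs in $\mathcal F$, we discard those for which one of the following holds:
\begin{enumerate}
\item[(a)] $R<\tau^{-1/2}|K|$;
\item[(b)] $\sigma(R)>\tau/8$;
\item[(c)] $\mathcal F$ contains a pair of scale $R$ with $x>z$, but no pair of scale at least $8R$ with $x>z$.
\end{enumerate}
Since $R\ge|K|/4$, there are at most $C\log(1/\tau)$ scales of type (a). There are at most $256$ of type (b), by \eqref{eq:sigma}, and at most $3$ of type (c). As $D\le C\tau^2$, the discarded scales have total cost at most $C\tau^{3/2}$.

Fix a scale $R$ that has been retained. Let $W:=[z-20R,z+20R]$ and
\[
\eps:=\rho(z,R)+\omega(R)+\tau\sigma(R).
\]
If $y\in Z_s\cap W$, then $\delta(s)\le20R$ and
\begin{equation}\label{eq:distance}
|y-z|\le\delta(s)+\diam(Z_s\cap W).
\end{equation}
It follows that
\begin{equation}\label{eq:far levels}
\big|\{s\in S\colon h(y)=s\textrm{ for some }y\in W\textrm{ with }|y-z|\ge R/2\}\big|\le2\eps.
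\end{equation}
We now show that every pair in $\mathcal F$ of scale $R$ satisfies
\begin{equation}\label{eq:tD}
|t|D\le C\eps.
\end{equation}
By \eqref{eq:dilation} and \eqref{eq:radial}, it is enough to bound $|\nabla\Psi(A)\cdot e|$ and $\Delta N$ by $C\eps$, and to do the same for $\Delta H$ when $t>0$.

On $I$ we have $\nabla\Psi(A)\cdot f'=h'+O(\tau|f'|)$. Let $h^*$ equal $h(a)$ on $[a,z]$ and $h(b)$ on $(z,b]$. By \eqref{eq:e} and integration by parts,
\[
\nabla\Psi(A)\cdot e=\frac1{2r}\int_I(h^*-h)\,dy+O(\tau\sigma(R)).
\]
We have $\int_I|h^*-h|\,dy=\int_\R|E_s|\,ds$, where $E_s$ is the set of $y\in I$ for which $s$ lies strictly between $h(y)$ and $h^*(y)$. If $s\notin S$, then $h(a)$ and $h(b)$ lie on the same side of $s$. So each point of $E_s$ lies between two points of $Z_s\cap I$, and $|E_s|\le\diam(Z_s\cap W)$. If $s\in S$, then each point of $E_s$ lies between $z$ and a point of $Z_s\cap I$. So by \eqref{eq:distance}, either $E_s$ is empty, or $\delta(s)\le20R$ and $|E_s|\le2\delta(s)+2\diam(Z_s\cap W)$. Hence $|\nabla\Psi(A)\cdot e|\le C\eps$.

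If $N(x,2r)<s<N(x,3r)$, then $x$ belongs to an $s$-gap contained in $[x-3r,x+6r]\subset W$. This gap contains $[x-2r,x]$ or $[x,x+4r]$, so its length is at least $2R$. Hence $\Delta N\le\rho(z,R)\le\eps$.

Finally let $t>0$. Since $R$ is not of type (c), there is $(x',r')\in\mathcal F$ with $x'>z$ and $r'\ge8R$. Then
\[
[x-3r,x-2r]\subset[z-6R,z-R]\subset[x'-2r',x'].
\]
Every $s$ with $H_-(x,2r)<s<H_-(x,3r)$ is attained on the first of these intervals. So $h(a)\le s\le H_-(x',2r')$, and thus $s\in S$. Now \eqref{eq:far levels} gives $\Delta H\le2\eps$. This completes the proof of \eqref{eq:tD}.

Call a pair in $\mathcal F$ \emph{central} if $|t|\le1/2$. Its endpoints are at distance at least $R/2$ from $z$. Suppose that there is a central pair of scale $R$, and fix one, with endpoints $a_0,b_0$. Let $w_-:=f(a_0)$ and $w_+:=f(b_0)$. For every central pair of scale $R$, the definition of $\sigma(R)$ and \eqref{eq:e} give
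\[
|f(a)-w_-|+|f(b)-w_+|+|A-(1-\lambda)w_--\lambda w_+|\le C\sigma(R),
\]
while \eqref{eq:far levels} and the intermediate value theorem give
\[
|h(a)-h(a_0)|+|h(b)-h(b_0)|\le4\eps.
\]
The points $A,f(a),f(b),w_-,w_+$ are within distance $4\tau$ of each other. Therefore
\[
\nabla\Psi(A)\cdot(f(a)-w_-)=h(a)-h(a_0)+O(\tau\sigma(R))=O(\eps),
\]
and likewise $\nabla\Psi(A)\cdot(f(b)-w_+)=O(\eps)$. With $p$ as in \eqref{eq:p}, we also have
\[
\tfrac12\nabla\Psi(A)\cdot(w_--w_+)=p(t)+O(\tau\sigma(R)).
\]
So $|D-p(t)|\le C\eps$ by \eqref{eq:D}. By \eqref{eq:tD} and Lemma \ref{lem:central}, the central pairs of scale $R$ have cost at most $C\eps$.

\medskip
\textbf{Step 5: Summation.}
A gap $G$ counted in $\gamma(K)$ satisfies $\tau/3\le\mu(G)\le4\tau$. For a given $G$, this allows at most $4$ values of $\tau$, and for each of them $G$ contains at most $12$ cells. Thus $\sum_K\gamma(K)\le48\Var h$ by \eqref{eq:gaps}. Together with \eqref{eq:cell sum}, \eqref{eq:sigma}, and \eqref{eq:omega}, this gives
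\begin{equation}\label{eq:total}
\sum_K\ \sum_{R\textrm{ retained}}\big(\omega(R)+\tau\sigma(R)\big)\le CV.
\end{equation}
By \eqref{eq:cell sum}, the pairs removed in Step 2 and those at discarded scales have total cost at most $CV$.

A noncentral pair at a retained scale satisfies $D\le C\eps$, by \eqref{eq:tD}. If $\rho(z,R)\ge\eps/2$, then $D/r\le CF_0(x)$, because $\rho(z,R)\le2\rho(x,2R)$. By Lemma \ref{lem:gaps}(i), all such pairs, from all cells together, have cost at most $CV$. The other noncentral pairs have cost at most $CV$ by the trivial bound and \eqref{eq:total}.

For the central pairs, it remains to sum $\rho(z,R)$ over those $(K,R)$ for which $R$ is retained and there is a central pair of scale $R$. For such a pair we have $[z-R/2,z+R/2]\subset I$. Since $R$ is not of type (b), we also have $\mu(I\setminus[z-R/4,z+R/4])\le4\sigma(R)\le\tau/2$. Hence
\[
\tau/2\le\mu([z-R/4,z+R/4])\le\mu([z-R/2,z+R/2])<2\tau.
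\]
Suppose that a $\tau'$-cell with left endpoint $z'$ has the same property at the same scale $R$, and that $|z'-z|\le R/4$. Applying the last display to both cells, we get $\tau/4<\tau'<4\tau$. For each of the three possible values of $\tau'$, the interval $[z-R/2,z+R/2]$ contains at most $13$ left endpoints of $\tau'$-cells. So Lemma \ref{lem:gaps}(ii) applies with an absolute constant $n$, and the sum is at most $C\Var h\le CV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
First let $f$ be $C^1$ and Lipschitz. For $x<y$ we have
\[
H_-(y,\ell)\le H_-(x,\ell)+\int_x^y|h'|,\qquad
H_+(y,\ell)\ge H_+(x,\ell)-\int_x^y|h'|.
\]
Thus $P(y,r)\le P(x,r)+2\int_x^y|h'|$ for all $r\in[0,\infty]$. If $U$ is differentiable at $x$ and the maximum defining $U(x)$ is attained at $r$, it follows that
\[
U'(x)\ge\partial_xB(x,r)-2|h'(x)|.
\]
Here $\partial_xB(x,r)$ equals $h'(x)$ if $r=0$, zero if $r=\infty$, and $-D/r$ otherwise. By Lemmas \ref{lem:gaps} and \ref{lem:optimal} and Propositions \ref{prop:large} and \ref{prop:small}, the set of all optimal pairs has cost at most $CV$. Hence $\int(U')_-\,dx\le CV$. Since $h\le U\le M_\Psi f$, we also have $\osc U\le CV$. So $\Var U\le CV$ by \eqref{eq:negative part}.

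Define $\widetilde P$ and $\widetilde U$ by exchanging the roles of $H_-$ and $H_+$. By reflection, $\Var\widetilde U\le CV$. If $P(x,r)>0$, then $H_-(x,3r)>H_+(x,3r)$, and if $\widetilde P(x,r)>0$, then the opposite strict inequality holds. So for each $x$ and each $0<r<\infty$, one of the two penalties vanishes. Therefore
\[
M_\Psi f=\max\{U,\widetilde U\},
\]
and $\Var M_\Psi f\le CV$.

For general $f$, let $f^\delta:=f*\varphi_\delta$, where $\varphi_\delta$ are standard even mollifiers. Then $f^\delta$ is smooth and Lipschitz, takes values in $[-1,1]^m$, and satisfies $\Var f^\delta\le\Var f$. Fix $x$, and write $f=g+w\operatorname{sgn}(\cdot-x)$ almost everywhere, where $w\in\R^m$ and $g$ is bounded and continuous at $x$. The second term and its mollifications have zero average on every interval centered at $x$. The averages of $g^\delta$ and $g$ over $[x-r,x+r]$ differ by at most
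\[
2\min\Big\{\Vert g\Vert_\infty\frac\delta r,\ \sup_{|y-x|\le r+\delta}|g(y)-g(x)|\Big\},
\]
which tends to zero uniformly in $r$ as $\delta\to0$. Thus $M_\Psi f^\delta\to M_\Psi f$ at every point, and the theorem follows by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By homogeneity, we can assume that $\Vert f_j\Vert_\infty=1$ for all $j$. The variation bound is then Theorem \ref{thm:poly} with $f=(|f_1|,\ldots,|f_m|)$ and $\Psi(w)=w_1\cdots w_m$.

Now let $m\ge2$ and $f_j\in W^{1,1}(\R)$, taking continuous representatives. Let $u:=\mathcal M(f_1,\ldots,f_m)$ and $h:=|f_1\cdots f_m|$. By H\"older's inequality and the Hardy--Littlewood maximal theorem,
\[
\Vert u\Vert_{L^1(\R)}\le C\prod_j\Vert f_j\Vert_{L^m(\R)}\le C\prod_j\Vert f_j\Vert_{W^{1,1}(\R)}.
\]
It remains to check that $u$ is locally absolutely continuous. As in \cite{AP}, we use the Banach--Zarecki theorem: a continuous function of bounded variation that maps null sets to null sets is locally absolutely continuous. The function $u$ is continuous, because the $f_j$ are bounded and uniformly continuous. Near a point of the open set $\{u>h\}$, the supremum can be restricted to radii bounded away from zero, so $u$ is locally Lipschitz on this set. On the complement, $u$ coincides with the absolutely continuous function $h$. Hence $u$ maps null sets to null sets, and we get
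\[
\Vert u'\Vert_{L^1(\R)}=\Var u\le C\prod_j\Vert f_j\Vert_{W^{1,1}(\R)}.\qedhere
\]
\end{proof}

The next example shows that smoothness of $\Psi$ is not enough in Theorem \ref{thm:poly}.

\begin{example}\label{ex:smooth}
Choose $\psi\in C^\infty(\R)$ with $\psi\le0$ whose zero set is exactly $\{0\}\cup\{64^{-i}\colon i\in\N\}$, and let
\[
\Psi(w_1,w_2):=\psi(2w_1-1)+w_2.
\]
For every $k\in\N$, we construct $f\colon\R\to[0,1]^2$ with $\Var f\le5$ and $\Var M_\Psi f\ge k/6$.

Let $\beta(y)$ equal $1$ for $|y|\le1$, equal $3$ for $1<|y|\le2$, and vanish elsewhere. Let $\beta(x,r)$ be its average over $[x-r,x+r]$. Then $\beta(x,r)\le4/r$ for all $x$. For $|x|\le1/4$ we have
\[
\beta(x,r)\le2,\qquad\beta(x,r)=1\ \textrm{ if }r\le1/2,\qquad\beta(x,2)=2-\tfrac34|x|.
\]
Choose $L\in\N$ so large that $\psi\le-1/(3L)$ on $\bigcup_{i=1}^k[4\cdot64^{-i},32\cdot64^{-i}]$. For a small $0<\delta\le1/64$, depending on $k$, let
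\[
f_1:=\mathbf 1_{(0,\infty)},\qquad f_2(y):=\frac1{3L}\sum_{l=1}^L\beta(y/\delta^l).
\]
Then $f:=(f_1,f_2)$ satisfies $\Var f\le1+10/3$, and for $x>0$,
\[
3L\,M_\Psi f(x)=\sup_{r>0}\left(3L\,\psi(\min\{x/r,1\})+\sum_{l=1}^L\beta(x/\delta^l,r/\delta^l)\right).
\]

Fix $1\le n\le L$ and $1\le i\le k$. At $x=2\cdot64^{-i}\delta^n$, the choice $r=2\delta^n$ gives
\[
3L\,M_\Psi f(x)\ge(n-1)+2-\tfrac3{128}\ge n+\tfrac34.
\]
Next consider $x'=16\cdot64^{-i}\delta^n$ and any $r>0$. For small $\delta$, a term with $l>n$ vanishes unless $r\ge x'/2$, and so these terms add up to at most $1/8$. A term with $l\le n$ is at most $1$ unless $\delta^l/2<r<4\delta^l$. This happens for at most one $l$, and that term is at most $2$. If it happens for $l=n$, then $3L\psi(x'/r)\le-1$. If it happens for some $l<n$, then the $n$-th term is at most $8\delta\le1/8$. In every case we get
\[
3L\,M_\Psi f(x')\le n+\tfrac14.
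\]
For small $\delta$, the $kL$ intervals $[x,x']$ are pairwise disjoint. Hence $\Var M_\Psi f\ge kL/(6L)=k/6$.
\end{example}

\begin{remark}\label{rmk:analytic}
Theorem \ref{thm:poly} remains true if $\Psi$ is real-analytic near $[-1,1]^m$. Outside Lemma \ref{lem:central} we only used that $\Psi$ is $C^2$, so it suffices to prove Lemma \ref{lem:polynomial} for the functions \eqref{eq:p}, uniformly in $w_\pm$.

We use the following theorem of Fefferman--Narasimhan \cite{FN}. If functions $p$, holomorphic in a fixed neighborhood of the disk $\{|t|\le2t_0\}$, depend real-analytically on a parameter, then
\[
\sup_{|t|\le2t_0}|p|\le C\sup_{|t|\le t_0}|p|
\]
uniformly on compact sets of parameters. This applies to \eqref{eq:p} for some $t_0>0$ depending on $\Psi$. If $p\not\equiv0$, the Poisson--Jensen formula then bounds the number of zeros $t_\nu$ of $p$ in $\{|t|\le3t_0/2\}$. The quotient $g:=p/\prod_\nu(t-t_\nu)$ satisfies the same doubling inequality with another constant. By Harnack's inequality, applied to $\log(\sup_{|t|\le2t_0}|g|)-\log|g|$, the function $|g|$ is comparable to a constant on $\{|t|\le t_0\}$. The proof of Lemma \ref{lem:polynomial} now applies to the indices with $2^{-i}\le t_0$, and each of the finitely many other indices contributes at most $\eps$.
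\end{remark}

\end{document}
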